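\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Topologically trivial real singularities whose morsifications have arbitrarily many \\ real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real function germ $f$ with finite Milnor number, let $\rho(f)$ be the least number of real critical points of its small real morsifications. Vassiliev asked what can be said about $\rho(f)$, and whether it equals the Morse--Smale bound given by the local homology of $f$. We show that in every dimension $n\geq 5$ the number $\rho(f)$ is not bounded by any function of the topological type of $f$. Indeed, for all large $D$ we construct a polynomial $f$ of degree at most $D$ which is topologically equivalent to a linear function and satisfies $\rho(f)\geq c_nD^{n-3}$. The same bound holds for all Morse functions close to $f$ in a suitable $C^d$ topology. The proof compares a morsification with its rescaled limit along the branches of a polar curve, and thereby reduces the problem to a statement on the signs of polynomials at the nodes of a Chebyshev hypersurface.
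\end{abstract}

\section{Introduction}

Morsification is a standard way to study an isolated critical point, both in singularity theory and in bifurcation theory. In the complex domain all morsifications of a germ have the same number of critical points, its Milnor number. For a real germ $f\colon(\RR^n,0)\longrightarrow(\RR,0)$ the number of real critical points depends on the morsification, and its least value $\rho(f)$ is much less well understood.

Topology gives lower bounds for $\rho(f)$. For a Milnor ball $U$ and small $\eta>0$ consider the group
\begin{equation}\label{eq-homology}
H_*\bigl(U\cap\{f\leq\eta\},\,U\cap\{f\leq-\eta\};\mathbb{Z}\bigr).
\end{equation}
By the Morse--Smale inequalities, $\rho(f)$ is at least the Smale number of this group, i.e.\ its rank plus twice the least number of generators of its torsion subgroup. In \cite[Problem 6B]{Vas15} Vassiliev asked what can be said about $\rho(f)$, and in particular whether this estimate is sharp. The extreme case is an older question, known as Teissier's problem: does a topologically trivial critical point have a deformation without real critical points? For $n=2$ Gusein-Zade \cite{GZ97} proved that it does (see also \cite{GL03}). Related questions on zeros of mappings were studied by Coffman and Lebl \cite{CL19}. However, we know of no published upper bound for $\rho(f)$ in terms of the topology of $f$ in higher dimensions, nor of a published proof that none exists.

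In this paper we show that for $n\geq5$ no such bound exists. In fact $\rho$ is already unbounded on the germs which have the topological type of a non-singular one.

\begin{theorem}[see Theorem \ref{thm-final}]\label{thm-main}
Let $n\geq5$. There is a constant $c_n>0$ such that for every sufficiently large $d$ divisible by $4$ there is a real polynomial $f$ in $n$ variables, of degree at most $nd$, with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $f(0)=0$, and the origin is an isolated critical point of $f$ in $\CC^n$.
\item[\rm(ii)] There is a germ of homeomorphism $h$ of $(\RR^n,0)$ such that $f\circ h$ is a non-zero linear function.
\item[\rm(iii)] For every open neighborhood $U$ of $0$ in $\RR^n$ there is $\varepsilon>0$ such that every Morse function $\varphi$ on $U$ with $\|\varphi-f\|_{C^d(U)}<\varepsilon$ has at least $c_nd^{\,n-3}$ critical points.
\end{enumerate}
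In particular, the group \eqref{eq-homology} vanishes while $\rho(f)\geq c_nd^{\,n-3}$.
\end{theorem}

Here a Morse function is a function without degenerate critical points, so functions without critical points are included. Thus for $n\geq5$ Vassiliev's question on sharpness and Teissier's problem have negative answers, and the gap between $\rho(f)$ and the topological estimate can grow like a power of the degree. Our construction does not cover $n=3,4$.

Let us describe the proof. We start from a weighted homogeneous polynomial $g$ built from Chebyshev polynomials, in the manner of Chmutov's nodal hypersurfaces (see \cite{Chm92} and \cite{DS12}). The real critical set of $g$ is a union of half-branches, indexed by the edges of a grid graph. Terms of higher weight allow us to prescribe the sign of $f$ along each half-branch, and $f$ is topologically trivial if the negative edges form a spanning tree. This is done in Section \ref{sec-germs}.

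In Section \ref{sec-limit} we rescale a sequence of Morse functions converging to $f$. The limit has the form $g+G+\cdots$, where $G\neq0$ has lower weight than $g$. We show that each half-branch on which $G$ has the sign opposite to the prescribed one forces a critical point.

Finally, in Section \ref{sec-signs} we construct a spanning tree for which every possible $G$ has the wrong sign on many edges. For this we use a quadrature identity on the nodes, together with a counting argument of the kind used by Nie and Wang \cite{NW15}.

\section{Preliminary notions and results}

In this section we collect the elementary facts which will be used later.

\subsection{Topologically trivial critical points}

A germ $f\colon(\RR^n,0)\longrightarrow(\RR,0)$ is called topologically trivial if it satisfies condition (ii) of Theorem \ref{thm-main}. We write the points of $\RR^n$ as $z=(x,w)\in\RR^{n-1}\times\RR$ and set $N(z)=|x|^4+w^2$. The level sets $\{N=\varepsilon\}$, $\varepsilon>0$, are smooth spheres. The next lemma is of a well-known type (cf.\ \cite{Mil68} and \cite{Kin78}). We include a proof which is valid in all dimensions.

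\begin{lemma}\label{lem-trivial}
Let $f$ be a real polynomial with $f(0)=0$ and with an isolated critical point at $0$. Assume that for all small $\varepsilon>0$ the set $\{N=\varepsilon,\ f\leq0\}$ is diffeomorphic to a closed $(n-1)$-disc. Then $f$ is topologically trivial.
\end{lemma}

\begin{proof}
Set $U=\{N\leq\varepsilon\}$ and $S=\partial U$. If $\varepsilon$ is small, then at every point of $U\setminus\{0\}$ where $df=\lambda\,dN$ we have $\lambda f>0$. This follows from the curve selection lemma, since along an analytic arc of such points starting at $0$ we have $f'=\lambda N'$, $N'>0$ and $\lambda\neq0$.

A partition of unity therefore gives a vector field $v$ on $U\setminus\{0\}$ with $v(f)=f$ and $v(N)>0$ everywhere, and with $v(N)<N$ on $f^{-1}(0)$. Its flow $\theta_s$ exists for all $s\leq0$: on $f^{-1}(0)$ this follows from $v(N)<N$, and elsewhere from $f\circ\theta_s=e^sf$. Moreover $\theta_s$ tends to $0$ uniformly as $s\to-\infty$. Hence $\Phi(u,t)=\theta_{\log t}(u)$ defines a homeomorphism from the cone over $S$ onto $U$, and $f(\Phi(u,t))=tf(u)$.

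By the disc theorem \cite{Pal60}, there is a diffeomorphism $H\colon S^{n-1}\longrightarrow S$ which maps $\{u_1\leq0\}$ onto $S\cap\{f\leq0\}$. As $0$ is a regular value of $f|_S$, the quotient $\kappa(u)=u_1/f(H(u))$ extends to a positive smooth function on $S^{n-1}$. Then $h(tu)=\Phi(H(u),t\kappa(u))$ satisfies $f(h(tu))=tu_1$.
\end{proof}

\subsection{Polynomials on finite grids}

Let $S=S_1\times\cdots\times S_m\subset\RR^m$ be a product of finite sets. Every function on $S$ is represented by a unique polynomial of degree less than $|S_j|$ in each $x_j$, which we call reduced. Passing from a polynomial to its reduced form does not increase the total degree. The following is a form of the Alon--F\"uredi bound \cite{AF93}.

\begin{lemma}\label{lem-support}
Let $p\geq12$ and $l\in\{1,2\}$, and assume that $|S_j|\geq p-1$ for all $j$. If a polynomial $F$ of degree at most $2(l+1)p/3$ does not vanish identically on $S$, then it is non-zero at $(p/4)^{m-l}$ or more points of $S$.
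\end{lemma}

\begin{proof}
We may assume that $F$ is reduced. Let $x^k$ be its lexicographically leading monomial. By induction on $m$, the polynomial $F$ is non-zero at $\prod_j(|S_j|-k_j)$ or more points of $S$. At most $l$ of the exponents $k_j$ exceed $2p/3$, and for the others we have $|S_j|-k_j\geq p/3-1\geq p/4$.
\end{proof}

The next lemma is a variant of an inequality of Nie and Wang \cite{NW15}.

\begin{lemma}\label{lem-rank}
Let $X\subset\RR$ be finite, $Y\subset X^m$ and $1\leq s\leq|X|$. The polynomials of degree less than $s$ in each variable restrict to a space of functions on $Y$ of dimension at least $(s/|X|)^m|Y|$.
\end{lemma}

\begin{proof}
Call a monomial standard if its restriction to $Y$ is not a linear combination of the restrictions of lexicographically smaller monomials. The standard monomials give a basis of the functions on $Y$. Their exponents form a downward closed subset of $\{0,\dots,|X|-1\}^m$. Such a subset meets each line parallel to an axis in an initial segment. Hence imposing the condition $k_j<s$ leaves a downward closed set, and retains at least the fraction $s/|X|$ of the elements. We do this for $j=1,\dots,m$.
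\end{proof}

\subsection{Chebyshev polynomials and quadrature}

Let $T_k$ and $U_k$ be the Chebyshev polynomials, defined by $T_k(\cos\theta)=\cos k\theta$ and $U_k(\cos\theta)=\sin((k+1)\theta)/\sin\theta$, with $U_{-1}=0$. From now on we fix integers
\begin{equation}
m=n-1\geq4,\qquad d=2p=4r,
\end{equation}
where $r$ is sufficiently large in terms of $m$. We set
\begin{align}
A&=\{T_p=0\}=\Bigl\{\cos\tfrac{(2j-1)\pi}{2p}\ \Big|\ 1\leq j\leq p\Bigr\},\\
B&=\{U_{p-1}=0\}=\Bigl\{\cos\tfrac{j\pi}{p}\ \Big|\ 1\leq j\leq p-1\Bigr\}.
\end{align}
These sets interlace, both are symmetric about $0$, and $0\notin A$. Since $T_d=2T_p^2-1$, the critical points of $T_d$ are the non-degenerate minima $A$, with value $-1$, and the non-degenerate maxima $B$, with value $1$. The addition formula for the sine gives
\begin{equation}\label{eq-reflect}
T_p^2=1,\qquad T_pU_k=-U_{p-2-k}\quad(0\leq k\leq p-1)\qquad\text{on }B.
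\end{equation}
As $T_p=2T_r^2-1$, the function $\epsilon=\sqrt2\,T_r$ takes only the values $\pm1$ on $A$. For a polynomial $\phi$ in one variable we set
\begin{equation}
\alpha(\phi)=\sum_{a\in A}(1-a^2)\phi(a),\qquad \beta(\phi)=\sum_{b\in B}(1-b^2)\phi(b).
\end{equation}

\begin{lemma}\label{lem-quad}
We have $\alpha(\phi)=\beta(\phi)$ if $\deg\phi\leq d-3$, and $\alpha(\epsilon\phi)=0$ if $\deg\phi\leq r-3$.
\end{lemma}

\begin{proof}
Set $\Phi(\theta)=\sin^2\theta\cdot\phi(\cos\theta)$. This is an even trigonometric polynomial of degree at most $\deg\phi+2$ which vanishes at $0$ and $\pi$. Each of $2\alpha(\phi)$ and $2\beta(\phi)$ is the sum of the values of $\Phi$ at $2p$ equally spaced points of the circle. If $\deg\Phi<2p$, both sums equal $2p$ times the mean of $\Phi$. This proves the first assertion. For the second, we apply the same formula to $\Phi(\theta)\cos r\theta$, whose mean is zero if $\deg\Phi<r$.
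\end{proof}

\section{Definition of the germs}\label{sec-germs}

In this section we attach a topologically trivial germ to each spanning tree of a grid. We give the variables $x_1,\dots,x_m$ weight $1$ and the variable $w$ weight $2$, and set $\delta_t(x,w)=(tx,t^2w)$. For a weighted homogeneous polynomial $G$ of weight $e$ we set $\overline G(x)=G(x,1)$. Then $\overline G$ has degree at most $e$ and has the parity of $e$. It determines $G$ once $e$ is given.

Let $\pm c_1,\dots,\pm c_p$ be the zeros of $T_d$. We define
\begin{equation}
g(x,w)=\sum_{i=1}^m2^{d-1}\prod_{k=1}^p(x_i^2-c_k^2w)+(m-2)w^p.
\end{equation}
This polynomial is weighted homogeneous of weight $d$, and
\begin{equation}
\overline g(x)=T_d(x_1)+\cdots+T_d(x_m)+m-2.
\end{equation}
Since $p$ is even, $g$ is positive on $\{w\leq0\}\setminus\{0\}$.

The critical points of $\overline g$ are the points of $(A\cup B)^m$, and they are non-degenerate. A critical point with exactly $j$ coordinates in $B$ has Morse index $j$ and critical value $2j-2$. Hence the nodes of the hypersurface $\{\overline g=0\}$ form the set
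\begin{equation}
E=E_1\sqcup\cdots\sqcup E_m,\qquad E_i=A^{i-1}\times B\times A^{m-i}.
\end{equation}
We regard $A^m$ as the vertex set of a grid graph. A point $q\in E_i$ is identified with the edge of direction $i$ which passes through it.

We shall use the following standard fact several times. If $q\in E$ and $F$ is close to $\overline g$ in the $C^2$ norm near $q$, then $F$ has a unique critical point near $q$, and its critical value is
\begin{equation}\label{eq-value}
F(q)+O\bigl(\|F-\overline g\|_{C^2}^2\bigr).
\end{equation}

Let $\ST\subset E$ be a spanning tree of the grid. We set $\sigma(q)=-1$ for $q\in\ST$ and $\sigma(q)=1$ for $q\in E\setminus\ST$. Choose a real polynomial of degree at most $m(d-2)$ which agrees with $\sigma$ on $E$, and let $h_0$ and $h_1$ be its even and odd parts. As $E=-E$, for each $q\in E$ one of the numbers $h_0(q),h_1(q)$ equals $\sigma(q)$ and the other is zero. Set $K=md$. Let $H_0$ and $H_1$ be the weighted homogeneous polynomials of weights $K$ and $K+1$ with $\overline{H_0}=h_0$ and $\overline{H_1}=h_1$.

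\begin{definition}
We set $f_{\ST}=g+H_0+H_1$. This is a real polynomial of degree at most $md+1\leq nd$.
\end{definition}

For $f=f_\ST$ we have
\begin{equation}
t^{-d}f(tx,t^2)=\overline g(x)+t^{K-d}h_0(x)+t^{K-d+1}h_1(x).
\end{equation}
For $q\in E$ and small $t$, let $q(t)$ be the critical point of this function near $q$. It depends analytically on $t$. Since $K-d\geq2$, formula \eqref{eq-value} gives
\begin{equation}\label{eq-branch}
f(tq(t),t^2)=t^Kh_0(q)+t^{K+1}h_1(q)+O(t^{K+2}).
\end{equation}
The derivative of the left hand side with respect to $t$ is $2t\,\partial_wf(tq(t),t^2)$. We thus obtain
\begin{equation}\label{eq-outer}
\sigma(q)\,\partial_wf(tq(t),t^2)>0\qquad(0<t\ll1).
\end{equation}

\begin{proposition}\label{prop-germ}
The polynomial $f=f_\ST$ has an isolated critical point at the origin of $\CC^n$, and its real germ at the origin is topologically trivial.
\end{proposition}

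\begin{proof}
The only complex critical point of $g$ with $w=0$ is the origin. By Euler's relation $g$ vanishes at its critical points, so the other ones are the points $(tq,t^2)$ with $q\in E$ and $t\in\CC\setminus\{0\}$.

Suppose that non-zero critical points of $f$ accumulate at $0$. We rescale them by the maps $\delta_t$ to a fixed weighted sphere. Since $t^{-d}f\circ\delta_t\to g$ as $t\to0$, a subsequence converges to a non-zero critical point of $g$. Hence infinitely many of them lie on one of the complex curves $t\longmapsto(tq(t),t^2)$. This is impossible, because by \eqref{eq-branch} the function $f$ is not constant on such a curve.

Next, consider the set $L_t=\{N=t^4,\ f\leq0\}$ for small $t>0$. Since $g>0$ on $\{w\leq0\}\setminus\{0\}$ and $\overline g$ tends to $+\infty$ at infinity, $L_t$ is contained in $\{w>0\}$, and the coordinate $y=x/\sqrt w$ maps it into a fixed ball of $\RR^m$. In this ball its image is $\{g_t\leq0\}$, where
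\[
g_t(y)=\overline g(y)+(t\kappa(y))^{K-d}h_0(y)+(t\kappa(y))^{K-d+1}h_1(y)
\]
and $\kappa(y)=(|y|^4+1)^{-1/4}$. By \eqref{eq-value}, the critical value of $g_t$ near $q\in E$ has the sign $\sigma(q)$. So the critical points of $g_t$ in $\{g_t\leq0\}$ are the minima near the vertices and the points of index one near the edges of $\ST$, and $0$ is a regular value.

The two descending gradient curves of $\overline g$ issuing from $q\in E$ are the two halves of the edge $q$. Hence those of $g_t$ end at the minima near the end points of this edge. It follows that $L_t$ is obtained from disjoint discs by attaching $1$-handles according to the tree $\ST$. Therefore $L_t$ is a disc, and Lemma \ref{lem-trivial} applies.
\end{proof}

\section{Rescaled limits of morsifications and their critical points}\label{sec-limit}

In this section we bound the number of critical points of a Morse function near $f_\ST$ from below by a number which depends only on the signs of polynomials on $E$. We must first discard the terms of lower weight which come from changes of coordinates. Consider the affine maps
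\begin{equation}\label{eq-gamma}
\gamma(x,w)=(x+\xi,\ w+\langle\ell,x\rangle+\eta)\qquad(\xi,\ell\in\RR^m,\ \eta\in\RR).
\end{equation}
The corresponding first order variations of $g$ span the space
\begin{equation}
\SK=\operatorname{span}\{\partial_{x_i}g,\ x_i\partial_wg,\ \partial_wg\mid1\leq i\leq m\}.
\end{equation}

\begin{lemma}\label{lem-K}
The $2m+1$ generators of $\SK$ are linearly independent, and their restrictions to $w=1$ vanish on $E$. The restriction of $\partial_wg$ is even of degree $d-2$. The restriction of any non-trivial combination of the other generators is odd of degree $d-1$.
\end{lemma}

\begin{proof}
The points $(q,1)$, $q\in E$, are critical points of $g$. Up to non-zero factors, the leading forms of the restrictions are $x_i^{d-1}$, $x_i\sum_jx_j^{d-2}$ and $\sum_jx_j^{d-2}$. These are linearly independent.
\end{proof}

\begin{definition}
We call a real weighted homogeneous polynomial $G$ admissible if its weight is between $1$ and $d-1$ and $G\notin\SK$. For a spanning tree $\ST$ we set
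\begin{equation}
\nu(\ST)=\min_{G\text{ admissible}}\#\{q\in E\mid\sigma(q)\overline G(q)<0\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm-limit}
For every open neighborhood $U$ of $0$ in $\RR^n$ there is $\varepsilon>0$ such that every Morse function $\varphi$ on $U$ with $\|\varphi-f_\ST\|_{C^d(U)}<\varepsilon$ has at least $\nu(\ST)$ critical points.
\end{theorem}

\begin{proof}
Set $f=f_\ST$. Suppose that there are Morse functions $\varphi_j\to f$ in $C^d(U)$, each with fewer than $\nu(\ST)$ critical points. For a function $\psi$ of class $C^d$ and $1\leq e\leq d-1$, let $\psi^{(e)}$ be the part of weight $e$ of its Taylor polynomial at $0$, and set $\psi^{<}=\sum_{e=1}^{d-1}\psi^{(e)}$. In the space of all such sums choose a complement $\mathcal C$ of $\SK$ which is spanned by weighted homogeneous polynomials.

\medskip\noindent\emph{Step 1: normalization.}
For $\gamma$ as in \eqref{eq-gamma} close to the identity, consider the $\SK$-component of $(f\circ\gamma)^{<}$ as a function of $(\xi,\ell,\eta)$. It vanishes at the identity. Its differential there is
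\[
(\xi,\ell,\eta)\longmapsto\sum_i\xi_i\partial_{x_i}g+(\langle\ell,x\rangle+\eta)\partial_wg,
\]
since the first derivatives of $H_0$ and $H_1$ have weight at least $d$. By Lemma \ref{lem-K} this is an isomorphism onto $\SK$. The analogous maps for the functions $\varphi_j$ converge to this map in the $C^1$ topology. Hence there are $\gamma_j\to\id$ such that
\[
\psi_j=\varphi_j\circ\gamma_j-\varphi_j(\gamma_j(0))
\]
satisfies $\psi_j^{<}\in\mathcal C$. We have $\psi_j\to f$ in the $C^d$ topology on a fixed neighborhood of $0$. Moreover $\psi_j^{<}\neq0$, for otherwise $0$ would be a degenerate critical point of $\psi_j$.

\medskip\noindent\emph{Step 2: the rescaled limit.}
Fix a norm on polynomials and set
\[
t_j=\max_{1\leq e\leq d-1}\|\psi_j^{(e)}\|^{1/(d-e)}.
\]
Then $t_j>0$ and $t_j\to0$. For $t>0$ set $\Psi_{j,t}=t^{-d}\psi_j\circ\delta_t$. We claim that
\begin{equation}\label{eq-taylor}
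\Psi_{j,t}=g+\sum_{e=1}^{d-1}t^{e-d}\psi_j^{(e)}+o(1)
\end{equation}
in the $C^2$ norm on every compact set, where $o(1)$ tends to zero as $(t,j)\to(0,\infty)$.

Indeed, consider the Taylor polynomial of order $d$ of $\psi_j$. Its part of weight $d$ tends to $g$, and its terms of higher weight contribute $O(t)$. The derivatives of order $d$ of the functions $\psi_j$ are equicontinuous near $0$. So for $k\leq2$ the derivatives of order $k$ of the Taylor remainder are $o(|z|^{d-k})$, uniformly in $j$, and the remainder contributes $o(1)$. This proves \eqref{eq-taylor}.

After passing to a subsequence, $t_j^{e-d}\psi_j^{(e)}$ converges for each $e$, and not all the limits are zero. Thus $\Psi_{j,t_j}$ converges in the $C^2$ norm on compact sets to a polynomial
\[
P=g+G+(\text{terms of lower weight than }G).
\]
Here $G$ is a non-zero element of $\mathcal C$, weighted homogeneous of some weight $e$ with $1\leq e\leq d-1$. In particular $G$ is admissible. Let
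\[
V=\{q\in E\mid\sigma(q)\overline G(q)<0\},
\]
so that $|V|\geq\nu(\ST)$.

For $q\in V$ and large $t$, let $q_P(t)$ be the critical point near $q$ of $x\longmapsto t^{-d}P(tx,t^2)$. It is analytic in $1/t$, and \eqref{eq-value} gives
\[
P(tq_P(t),t^2)=t^e\,\overline G(q)+O(t^{e-1}).
\]
The left hand side is a convergent Laurent series in $1/t$, so we may differentiate this expansion. As $e\geq1$, we obtain
\begin{equation}\label{eq-inner}
\sigma(q)\,\partial_wP(tq_P(t),t^2)<0\qquad(t\gg1).
\end{equation}

\medskip\noindent\emph{Step 3: one critical point for each $q\in V$.}
Choose small disjoint balls around the points of $E$. The sum in \eqref{eq-taylor} is $O(t_j/t)$ for $t\geq t_j$. We can therefore fix a large $R$ and a small $t_0>0$ with the following property. For all large $j$ and all $t\in[Rt_j,t_0]$, the function $\Psi_{j,t}(\,\cdot\,,1)$ has exactly one critical point $q_j(t)$ in the ball around $q$, and $q_j(t)$ is continuous in $t$. We also require that \eqref{eq-outer} holds at $t=t_0$ and that \eqref{eq-inner} holds at $t=R$, for all $q\in V$.

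For $q\in V$ consider the continuous function
\[
D_j(t)=\partial_w\Psi_{j,t}(q_j(t),1)=t^{2-d}\,\partial_w\psi_j(tq_j(t),t^2).
\]
As $j\to\infty$, we have $\Psi_{j,t_0}\to t_0^{-d}f\circ\delta_{t_0}$ and $\Psi_{j,Rt_j}\to R^{-d}P\circ\delta_R$ in the $C^2$ norm near $(q,1)$. Hence for large $j$ we have
\[
\sigma(q)D_j(t_0)>0,\qquad \sigma(q)D_j(Rt_j)<0.
\]
So $D_j(t)=0$ for some $t\in(Rt_j,t_0)$, and then $(tq_j(t),t^2)$ is a critical point of $\psi_j$. Distinct points $q$ give distinct critical points, because the values of $x/\sqrt w$ lie in disjoint balls. Thus $\varphi_j$ has at least $|V|\geq\nu(\ST)$ critical points in $U$, which is a contradiction.
\end{proof}

\section{Signs of polynomials on the nodes}\label{sec-signs}

In this section we construct a spanning tree $\ST$ for which $\nu(\ST)$ is large. We first determine the polynomials of degree less than $d$ which vanish on $E$. By division, any polynomial $F(x)$ can be written as
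\begin{equation}\label{eq-division}
F=F_0+\sum_{i=1}^mT_p(x_i)F_i,\qquad\deg F_0\leq\deg F,\quad\deg F_i\leq\deg F-p,
\end{equation}
where $F_0$ is the reduced form of $F$ on $A^m$.

\begin{lemma}\label{lem-kernel}
Let $e\geq0$, and let $F$ be a polynomial of degree at most $d-1+e$ which vanishes on $E$. Then $\deg F_0\leq2e+2$. If $e=0$, then $\deg F_0\leq1$.
\end{lemma}

\begin{proof}
Write $F_0=\sum_ku_k\prod_jU_{k_j}(x_j)$, where $k$ runs over $\{0,\dots,p-1\}^m$. On $E_i$ we have $T_p(x_j)=0$ for $j\neq i$. Hence by \eqref{eq-reflect} we have on $E_i$
\[
F_i=-T_p(x_i)F_0=\sum_{k:\ k_i\leq p-2}u_k\,U_{p-2-k_i}(x_i)\prod_{j\neq i}U_{k_j}(x_j).
\]
The right hand side is reduced on $E_i$, so its degree is at most $p-1+e$. Its terms have distinct leading monomials. Therefore, if $u_k\neq0$ and $k_i\leq p-2$, then
\begin{equation}\label{eq-k}
|k|\leq2k_i+1+e.
\end{equation}
If $u_k\neq0$ and $k_i=p-1$, then \eqref{eq-k} also holds, because $|k|\leq2p-1+e$. We apply \eqref{eq-k} to the smallest $k_i$, which is at most $|k|/4$ since $m\geq4$. This gives $|k|\leq2e+2$. If $e=0$, the smallest $k_i$ is then zero, and \eqref{eq-k} gives $|k|\leq1$.
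\end{proof}

\begin{corollary}\label{cor-kernel}
If $G$ is admissible, then $\overline G$ does not vanish identically on $E$.
\end{corollary}

\begin{proof}
Let $I$ be the space of polynomials of degree at most $d-1$ which vanish on $E$. By Lemma \ref{lem-kernel}, the map $F\longmapsto F_0$ has rank at most $m+1$ on $I$. If $F\in I$ and $F_0=0$, then $F_i$ vanishes on $E_i$ and has degree at most $p-1$. It is therefore a constant multiple of $U_{p-1}(x_i)$. Thus $\dim I\leq2m+1$, and by Lemma \ref{lem-K} the space $I$ is the restriction of $\SK$ to $w=1$.

Now let $G\neq0$ have weight $e\leq d-1$, and suppose that $\overline G\in I$. If $e$ is odd, Lemma \ref{lem-K} gives $\deg\overline G=d-1$, so that $e=d-1$ and $G\in\SK$. If $e$ is even, we obtain $e=d-2$ and $G\in\SK$ in the same way.
\end{proof}

Next we divide the vertices of the grid among lines of all directions.

\begin{lemma}\label{lem-matching}
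For $m\geq4$ the graph of the cube $\{\pm1\}^m$ has a perfect matching with at least two edges of each direction.
\end{lemma}

\begin{proof}
For $m=4$ we match the vertex $(s_1,s_2,s_3,s_4)$ in direction $1$ if $s_2=s_3=s_4$. We match it in direction $2$, $3$ or $4$ according as $(s_3,s_4)$, $(s_4,s_2)$ or $(s_2,s_3)$ equals $(-1,1)$. Exactly one of the four cases occurs, and the condition for direction $i$ does not involve $s_i$. So this is a perfect matching, with two edges of each direction.

To pass from $m$ to $m+1$, take two copies of the matching, and replace the two copies of one edge by the two edges of direction $m+1$ which join their end points.
\end{proof}

Fix such a matching. For $x\in A^m$ we set $\chi_i(x)=1$ if $(\epsilon(x_1),\dots,\epsilon(x_m))$ is matched in direction $i$, and $\chi_i(x)=0$ otherwise. The function $\chi_i$ does not depend on $x_i$, so it is also defined on $E_i$. Let $\lambda_i\in(0,1)$ be the proportion of the edges of the matching which have direction $i$. Then
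\begin{equation}\label{eq-sum}
\sum_{i=1}^m(\chi_i-\lambda_i)=0\qquad\text{on }A^m.
\end{equation}
By Fourier expansion on the cube, $\chi_i-\lambda_i$ is a linear combination of products $\prod_{j\in J}\epsilon(x_j)$ with $J\neq\emptyset$ and $i\notin J$. We set
\begin{equation}
\omega(q)=(\chi_i(q)-\lambda_i)\prod_{j=1}^m(1-q_j^2)\qquad(q\in E_i).
\end{equation}

\begin{proposition}\label{prop-relation}
For every polynomial $F$ of degree at most $d+r-5$ we have
\[
\sum_{q\in E}\omega(q)F(q)=0.
\]
\end{proposition}

\begin{proof}
We may assume that $F=x^k$ is a monomial. The sum over $E_i$ is $\beta(x_i^{k_i})M_i$, where $M_i$ is obtained by applying $\alpha$ in each of the variables $x_j$, $j\neq i$, to $(\chi_i-\lambda_i)\prod_{j\neq i}x_j^{k_j}$.

If $k_i\leq d-3$, then $\beta(x_i^{k_i})=\alpha(x_i^{k_i})$ by Lemma \ref{lem-quad}. If $k_i\geq d-2$, then $k_j\leq r-3$ for all $j\neq i$, and the same lemma gives $M_i=0$. In both cases the sum over $E_i$ equals $\alpha(x_i^{k_i})M_i$. Hence the sum over $E$ is obtained by applying $\alpha$ in all the variables to $\sum_i(\chi_i-\lambda_i)x^k$. It vanishes by \eqref{eq-sum}.
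\end{proof}

We can now define the tree. Let
\[
\ST_0=\bigcup_{i=1}^m\{q\in E_i\mid\chi_i(q)=1\}=\{q\in E\mid\omega(q)>0\}.
\]
This is a union of pairwise disjoint full lines of the grid, and every vertex lies on one of them. Fix $a\in A$ and set
\begin{equation}
\pi(x)=\prod_{j=1}^m(x_j-a),\qquad W=\{q\in E\mid\pi(q)=0\}.
\end{equation}
Thus $W$ consists of the edges contained in one of the walls $\{x_j=a\}$. The union of these walls is connected, and it meets every line of $\ST_0$. Hence there is a spanning tree $\ST$ with
\begin{equation}\label{eq-tree}
\ST_0\subset\ST\subset\ST_0\cup W.
\end{equation}
For such a tree we have
\begin{equation}\label{eq-opposite}
\sigma(q)\,\omega(q)<0\qquad(q\in E\setminus W).
\end{equation}

We have no such control of the signs on $W$. However, the polynomials $\overline G$ are even or odd, and this allows us to ignore $W$. The following lemma is proved in Appendix \ref{app-walls}.

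\begin{lemma}\label{lem-walls}
If an even or odd polynomial of degree at most $d-1$ vanishes on $E\setminus W$, then it vanishes on $E$.
\end{lemma}

\begin{proposition}\label{prop-nu}
For a spanning tree $\ST$ satisfying \eqref{eq-tree} we have
\[
\nu(\ST)\geq(10m)^{-m}(d/8)^{m-2}.
\]
\end{proposition}

\begin{proof}
Let $G$ be admissible, and set
\[
Y=\{q\in E\setminus W\mid\overline G(q)\neq0\},\qquad V=\{q\in Y\mid\sigma(q)\overline G(q)<0\}.
\]
By Corollary \ref{cor-kernel} and Lemma \ref{lem-walls}, the set $Y$ is not empty. Each $E_i\setminus W$ is a product of $m$ sets with $p-1$ elements. So Lemma \ref{lem-support} with $l=2$ gives
\begin{equation}\label{eq-Y}
|Y|\geq(p/4)^{m-2}=(d/8)^{m-2}.
\end{equation}

Set $s=\lfloor(r-4)/2m\rfloor$. As $d$ is large, we have $s\geq d/(10m)$. Let $Q$ be a real polynomial of degree less than $s$ in each variable which vanishes on $V$. Then
\[
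\deg(\overline G\pi^2Q^2)\leq d-1+2ms\leq d+r-5,
\]
and Proposition \ref{prop-relation} gives
\[
\sum_{q\in Y\setminus V}\omega(q)\overline G(q)\,\pi(q)^2Q(q)^2=0.
\]
By \eqref{eq-opposite} we have $\omega(q)\overline G(q)\pi(q)^2<0$ for every $q\in Y\setminus V$. Hence $Q$ vanishes on all of $Y$.

It follows that the polynomials of degree less than $s$ in each variable restrict to a space of functions on $Y$ of dimension at most $|V|$. Lemma \ref{lem-rank} with $X=A\cup B$ now gives
\[
|V|\geq\Bigl(\frac{s}{d-1}\Bigr)^m|Y|\geq(10m)^{-m}|Y|.
\]
Together with \eqref{eq-Y} this proves the assertion.
\end{proof}

\begin{theorem}\label{thm-final}
Let $m=n-1\geq4$, let $d$ be a sufficiently large multiple of $4$, and let $\ST$ be a spanning tree satisfying \eqref{eq-tree}. Then $f=f_\ST$ has the properties {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm-main}, with
\[
c_n=(10(n-1))^{-(n-1)}\,8^{-(n-3)}.
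\]
\end{theorem}

\begin{proof}
Properties (i) and (ii) are Proposition \ref{prop-germ}. Property (iii) follows from Theorem \ref{thm-limit} and Proposition \ref{prop-nu}.
\end{proof}

A small real morsification of $f$ is a Morse function which is $C^d$-close to $f$ on a Milnor ball. So (iii) gives $\rho(f)\geq c_nd^{\,n-3}$, and the proof of Theorem \ref{thm-main} is complete.

\begin{example}
Let $b\in B\setminus\{0\}$, and let $G$ be the polynomial of weight $d-2$ with
\[
\overline G(x)=\frac{x_1T_d'(x_1)}{x_1^2-b^2}.
\]
On $E$ it is non-zero exactly at the $2p^{m-1}$ edges with $x_1=\pm b$. So $G$ is admissible, and $\nu(\ST)\leq2p^{m-1}$ for every spanning tree $\ST$. Thus Theorem \ref{thm-limit} cannot give more than $O(d^{\,n-2})$ critical points.
\end{example}

\begin{remark}
For small $\varepsilon\neq0$, the function $f_\ST-\varepsilon w$ has at most one critical point on each real half-branch of the curve $\{\partial_xf_\ST=0\}$, and this point is non-degenerate. There are at most $2(d-1)^{n-1}$ such half-branches. Hence the germs of Theorem \ref{thm-final} satisfy
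\[
c_nd^{\,n-3}\leq\rho(f_\ST)\leq2d^{\,n-1}.
\]
We do not know the exact order of growth. The assumption $n\geq5$ was used in Lemmas \ref{lem-kernel} and \ref{lem-matching}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem-walls}}\label{app-walls}

Let $F$ be an even or odd polynomial of degree at most $d-1$ which vanishes on $E\setminus W$. Recall that $p$ is large in terms of $m$ and that $a\neq0$. Set
\[
\pi_+=\pi,\qquad \pi_-(x)=\prod_{j=1}^m(x_j+a),\qquad Z=\{\pi_+=\pi_-=0\}\subset\RR^m.
\]
A point lies in $Z$ if and only if one of its coordinates equals $a$ and another equals $-a$. By the parity of $F$, both $\pi_+F$ and $\pi_-F$ vanish on $E$. Hence $F$ vanishes on $E\setminus Z$.

By Lemma \ref{lem-kernel} with $e=m$, the polynomials $\pi_\pm F$ agree on $A^m$ with polynomials $\phi_\pm$ of degree at most $2m+2$. The polynomial $\pi_-\phi_+-\pi_+\phi_-$ vanishes on $A^m$ and has degree less than $p$, so it is zero. As $\pi_+$ and $\pi_-$ are coprime, we have $\phi_\pm=\pi_\pm\phi$ for a polynomial $\phi$ of degree at most $m+2$. Thus $F=\phi$ on $A^m\setminus Z$.

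With the notation of \eqref{eq-division}, set $R=F_0-\phi$. This polynomial is reduced on $A^m$, has degree at most $d-1$, and vanishes on $A^m\setminus Z$. Let $D_i$ be the reduced form of $F_i+T_p(x_i)\phi$ on $E_i$. Then $\deg D_i\leq p+m+2$, and by \eqref{eq-reflect} we have
\begin{equation}\label{eq-D}
T_p(x_i)F=D_i+T_p(x_i)R\qquad\text{on }E_i.
\end{equation}
For a fixed $i$ we write $x=(x_i,x')$, where $x'$ denotes the other coordinates.

\medskip\noindent\emph{The degree of $D_i$ in $x_i$ is at most $m+4$.}
Let $x'\in(A\setminus\{\pm a\})^{m-1}$. The line through $x'$ in direction $i$ does not meet $Z$. So $R(\,\cdot\,,x')$ vanishes on $A$ and is therefore the zero polynomial, while $F(\,\cdot\,,x')$ vanishes on $B$. By \eqref{eq-D}, $D_i(\,\cdot\,,x')$ vanishes on $B$, and it is zero because $D_i$ is reduced. Hence the coefficient of each power $x_i^k$ in $D_i$ vanishes on $(A\setminus\{\pm a\})^{m-1}$. For $k\geq m+5$ this coefficient has degree at most $p-3$, so it is zero.

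\medskip\noindent\emph{We have $R=0$.}
Otherwise, by Lemma \ref{lem-support} with $l=2$, the polynomial $R$ is non-zero at $(p/4)^{m-2}$ or more points of $A^m$, all of which lie in $Z$. Only $O(p^{m-3})$ points of $A^m$ have three or more coordinates in $\{\pm a\}$. So $R(v)\neq0$ for some $v\in A^m$ with $v_i=a$, $v_j=-a$ and no other coordinate in $\{\pm a\}$.

The line through $v$ in direction $i$ meets $Z$ only at $v$. Hence
\[
R(x_i,v')=c\,\frac{T_p(x_i)}{x_i-a}
\]
for some $c\neq0$, and $F(\,\cdot\,,v')$ vanishes on $B$. By \eqref{eq-D} and \eqref{eq-reflect}, the polynomial $(x_i-a)D_i(x_i,v')+c$ vanishes at the $p-1$ points of $B$. Its degree is at most $m+5<p-1$, so it is zero. Setting $x_i=a$ gives $c=0$, which is a contradiction.

\medskip
Now \eqref{eq-D} shows that $T_p(x_i)F=D_i$ on $E_i$, and we have $\deg D_i\leq4p/3$. If $F$ did not vanish on $E_i$, then by Lemma \ref{lem-support} with $l=1$ it would be non-zero at $(p/4)^{m-1}$ or more points of $E_i$. But $F$ vanishes on $E_i\setminus Z$, and $|E_i\cap Z|\leq m^2p^{m-2}$. For large $p$ this is impossible. Hence $F$ vanishes on $E$. \qed

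\end{document}
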